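\documentclass[a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[hang]{\normalfont\Large\bfseries}{}{0cm}{\thesection\ --\ }
\newtheoremstyle{stat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{(#2) #1}
\newtheoremstyle{para}{}{}{\normalfont}{}{\bfseries}{}{.5em}{(#2)\thmnote{ #3.}}
\theoremstyle{stat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{para}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\VW}{\mathcal{V\kern-.1em W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bfseries Double covers and linear projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

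\begin{document}
\maketitle

\begin{abstract}
Ciliberto and Dedieu proved that a general hypersurface of degree $2k$ in $\PP^n$, singular along a complete intersection of type $(k,k-d)$, lifts to a double cover of $\PP^n$ branched in degree $2d$, and that its lifts depend on $h^0(\PP^n,\mathcal O(2d-k))$ parameters. We give a short proof of this theorem. Once the complete intersection is fixed, the map sending a lift to its image is a linear projection in suitable coordinates, and we read off its image and its fibres. No free resolution is needed, and neither is the dimension of any parameter space.
\end{abstract}

Consider a double cover $V$ of $\PP^n$ with equation $y^2=g$, where $g$ has degree $2d$, and on it a divisor $W$ with equation $by=a$, of degree $k\geq d$. The image $W^\flat$ of $W$ in $\PP^n$ has equation $a^2-gb^2=0$, so it is singular along the complete intersection $Z=(a=b=0)$. The main theorem of Ciliberto and Dedieu \cite[Thm.~3.2]{cd} says that conversely a general hypersurface of degree $2k$ singular along such a $Z$ comes from a pair $(V,W)$, and gives the dimension of the family of these pairs. Our purpose is to simplify its proof (see Section~\ref{S:main}, where it is stated as Theorem~\ref{t:main}).

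We know of two earlier proofs, both in \cite[\S 3]{cd}. They start from the theorem that the symbolic square of $I_Z$ is its ordinary square \cite[App.~6, Lemma~5]{zs}, and from a free resolution of this ideal. They then compare the dimensions of the space of pairs $(V,W)$ and of the space of hypersurfaces $W^\flat$; the latter is computed from the resolution and from the dimension of the space of all $Z$. In the first proof this count is combined with the construction of a family of lifts by completing a square. In the second it is combined with a study of the linear system of covers containing $W$ in a weighted projective space.

The observation behind our proof is that, for $k>d$, a pair with prescribed $Z$ has a unique normalized equation $by=a+eb$, with $a$ and $b$ fixed. If one takes $e$ and $f=e^2-g$ as coordinates on the space of these pairs, the equation of $W^\flat$ becomes
\[
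a^2+b\,(2ae+bf),
\]
which is affine linear in $(e,f)$. The identity used here is the completion of the square of \cite[Prop.~3.4]{cd}, where it serves to produce some lifts. What we add is that it is a change of coordinates on the space of \emph{all} pairs with the given $Z$, so that it determines the fibres exactly. This replaces the resolution and the dimension count. The little we need about the symbolic square follows from the Leibniz rule, by an argument familiar in the theory of non-isolated singularities (cf.\ \cite{pellikaan}), which we include.

Sections~\ref{S:notation} and \ref{S:equations} set up the notation, and Section~\ref{S:main} contains the proof. In Section~\ref{S:remarks} we comment on the hypotheses and write the fibres explicitly.

\section{Notation and conventions}
\label{S:notation}

\begin{para}
The base field is $\CC$, and we fix integers $n\geq 2$ and $k\geq d\geq 1$. We let $R_m$ be the space of forms of degree $m$ in $x_0,\ldots,x_n$, and set $h(m)=\dim R_m=h^0(\PP^n,\mathcal O(m))$; this is $0$ when $m<0$.
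\end{para}

\begin{para}
\label{p:standard}
Two coprime forms $a,b$ of positive degrees define a complete intersection $Z\subseteq\PP^n$, whose homogeneous ideal is $I_Z=(a,b)$. If $Z$ is reduced, it is generically smooth, so the gradients $\nabla a$ and $\nabla b$ are linearly independent on a dense subset of the affine cone over $Z$.

We use Bertini's theorem in the following form: on a smooth variety, the general member of a linear system is smooth away from the base locus \cite[III, Cor.~10.9 and Rem.~10.9.2]{hartshorne}.
\end{para}

\section{Equations of divisors on double covers}
\label{S:equations}

\begin{para}
We follow \cite[(2.4)]{cd}; for plane curves with a contact conic, the same equations appear in \cite[Thm.~2.4]{bs}. A double cover $\pi:V\to\PP^n$ branched in degree $2d$ is a hypersurface $y^2=g$ in $\PP(1^{n+1},d)$, with $0\neq g\in R_{2d}$. Put $L=\pi^*\mathcal O(1)$. As $H^0(V,kL)=R_k\oplus yR_{k-d}$, a divisor $W\in|kL|$ has an equation $by=a$ with $0\neq(a,b)\in R_k\oplus R_{k-d}$. Its push-forward $W^\flat$ is defined by the norm
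\begin{equation}
\label{eq:norm}
(a-by)(a+by)=a^2-gb^2 .
\end{equation}
One may rescale both the coordinate $y$ and the equation of $W$. Hence a pair $(V,W)$, up to isomorphism over $\PP^n$, is a triple $(a,b,g)$ up to the equivalence
\begin{equation}
\label{eq:scale}
(a,b,g)\sim(sa,\ tb,\ s^2t^{-2}g),\qquad s,t\in\CC^*.
\end{equation}
When $k>d$ and $a,b$ are coprime, we call the complete intersection $(a=b=0)$ the \emph{centre} of the pair. By \eqref{eq:norm}, $W^\flat$ is singular along it.
\end{para}

\section{Pairs with prescribed centre}
\label{S:main}

\begin{para}
Let $\VW_{k,d}$ be the space of pairs $(V,W)$.\footnote{The covering involution identifies $W$ with its conjugate. Keeping the two apart amounts to passing to a cover of degree $2$, which has no effect on Theorem~\ref{t:main}.} It is irreducible, since the triples $(a,b,g)$ form an open subset of a vector space. Let $\cZ_{k,d}$ be the set of complete intersections of type $(k,k-d)$ in $\PP^n$; for $k=d$ its only element is $Z=\varnothing$. We take these to be reduced, and show in (\ref{p:nonreduced}) that non-reduced ones may be allowed as well.

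For $Z\in\cZ_{k,d}$, let $\cW_Z$ be the linear system of hypersurfaces of degree $2k$ singular along $Z$, and let $\cW_{k,d}$ be the union of all the $\cW_Z$. If $k>d$, the general pair has a smooth centre by Bertini's theorem. Thus in all cases $(V,W)\mapsto W^\flat$ is a rational map $q$ from $\VW_{k,d}$ to $\cW_{k,d}$.
\end{para}

\begin{theorem}
\label{t:main}
{\normalfont (Ciliberto--Dedieu)}
The map $q$ is dominant, and its generic fibre has dimension $h(2d-k)$.\footnote{The statement of \cite[Thm.~3.2]{cd} has $2k-d$ in place of $2d-k$. This is a misprint: the value proved there, and used in the applications, is $h(2d-k)$.}
\end{theorem}

In the next two statements we assume $k>d$, and fix $Z\in\cZ_{k,d}$ together with generators $a\in R_k$ and $b\in R_{k-d}$ of $I_Z$. We write $D$ for the hypersurface $(b=0)$, and $\VW_Z$ for the space of pairs with centre $Z$.

\begin{lemma}
\label{l:leibniz}
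Every member of $\cW_Z$ has an equation of the form
\[
F=\lambda a^2+2abe+b^2f,\qquad \lambda\in\CC,\quad e\in R_d,\quad f\in R_{2d}.
\]
\end{lemma}

\begin{proof}
An equation $F$ vanishes on $Z$, so $F=ua+vb$ for some forms $u,v$. On the cone over $Z$ we have $0=\nabla F=u\nabla a+v\nabla b$. By (\ref{p:standard}), $u$ and $v$ vanish on a dense subset of $Z$, hence lie in $(a,b)$. Thus $F\in(a^2,ab,b^2)$, and comparing degrees gives the result.
\end{proof}

\begin{proposition}
\label{pr:linear}
The space $\VW_Z$ is irreducible, and the restriction $q_Z:\VW_Z\to\cW_Z$ of $q$ is dominant. Its fibre over any reduced $W^\flat\in\cW_Z$ not containing $D$ is an affine space of dimension $h(2d-k)$.
\end{proposition}

\begin{proof}
A triple $(a',b',g)$ has centre $Z$ if and only if $a'$ and $b'$ generate the ideal $(a,b)$. For degree reasons this means that $b'=tb$ and $a'=sa+eb$, with $s,t\in\CC^*$ and $e\in R_d$. By \eqref{eq:scale}, every pair in $\VW_Z$ is therefore represented by exactly one triple of the form $(a+eb,\,b,\,g)$. Set $f=e^2-g$. This identifies $\VW_Z$ with the dense open subset $\{f\neq e^2\}$ of $R_d\oplus R_{2d}$, and $q_Z$ is given by
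\begin{equation}
\label{eq:linear}
(e,f)\longmapsto (a+eb)^2-gb^2=a^2+b\,(2ae+bf).
\end{equation}

As $(e,f)$ ranges over $R_d\oplus R_{2d}$, the right-hand side yields every member of $\cW_Z$ not containing $D$, for we may then take $\lambda=1$ in Lemma~\ref{l:leibniz}. Since $b$ does not divide $a^2$, these members form a dense open subset of $\cW_Z$, so $q_Z$ is dominant.

For the same reason, two forms \eqref{eq:linear} are proportional only if they are equal. Hence the $(e,f)$ yielding a given $W^\flat$ form a coset of the kernel of $(e,f)\mapsto 2ae+bf$. As $a$ and $b$ are coprime, this kernel is
\[
\{(bc,\,-2ac)\ :\ c\in R_{2d-k}\}.
\]
If $W^\flat$ is reduced the whole coset lies in $\VW_Z$, because \eqref{eq:linear} is a square when $f=e^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $k>d$. Every $q_Z$ is dominant, hence so is $q$. Let $U\subseteq\VW_{k,d}$ be the constructible set of pairs whose centre is smooth and is, as a set, the whole singular locus of $W^\flat$. On $U$ the hypersurface $W^\flat$ is reduced and determines $Z$, and by \eqref{eq:linear} it does not contain $D$. So the non-empty fibres of $q|_U$ are affine spaces of dimension $h(2d-k)$, by Proposition~\ref{pr:linear}.

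As $\VW_{k,d}$ is irreducible, it now suffices to see that $U$ is dense. The system $\cW_Z$ contains $a^2$ and all the $x_i^{2d}b^2$, so it has no base point off $Z$. By Bertini's theorem its general member is singular only along $Z$. Since $q_Z$ is dominant, $U$ meets $\VW_Z$ in a dense subset for every smooth $Z$, and therefore $U$ is dense.

Suppose $k=d$, and let $F\in R_{2d}$ not be a square. A pair mapping to $(F=0)$ has $b\in\CC^*$. By \eqref{eq:scale} we may arrange that $b=1$ and $a^2-g=F$, and this determines the triple up to the sign of $a$. Every $a\in R_d$ occurs, with $g=a^2-F\neq0$. So $q$ is dominant, with generic fibre $R_d/\{\pm1\}$, of dimension $h(d)=h(2d-k)$.
\end{proof}

\section{Further remarks}
\label{S:remarks}

\begin{para}[Non-reduced centres]
\label{p:nonreduced}
In \cite{cd}, being singular along $Z$ is expressed by membership in the symbolic square $I_Z^{(2)}$. This makes sense for any complete intersection: it means that $wF\in I_Z^2$ for some $w$ which is not a zero divisor modulo $I_Z$. Lemma~\ref{l:leibniz} holds in this generality. Indeed $F\in I_Z$, say $F=ua+vb$, while $wF=u'a+v'b$ with $u',v'\in I_Z$. By coprimality, $b$ divides $wu-u'$ and $a$ divides $wv-v'$. So $wu,wv\in I_Z$, and then $u,v\in I_Z$. The proof of Proposition~\ref{pr:linear} uses the reducedness of $Z$ only through the lemma, so the theorem also holds when $\cZ_{k,d}$ consists of all complete intersections.
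\end{para}

\begin{para}[The fibres and their branch divisors]
Let $k>d$, and let $(a,b,g)$ be a triple with centre $Z$ and reduced image $W^\flat$. By the proof of Proposition~\ref{pr:linear}, the fibre of $q_Z$ through it consists of the triples
\[
(a+cb^2,\ b,\ g+2ac+c^2b^2),\qquad c\in R_{2d-k}.
\]
Up to signs this is the family constructed in \cite[Prop.~3.4]{cd}, which thus contains every lift with centre $Z$. For $k>2d$ the map $q$ is injective on $U$, hence birational.

The pairs with smooth branch divisor $B=(g=0)$ form a dense open subset of $\VW_Z$. Hence, for every $Z$, the general lift of the general $W^\flat\in\cW_Z$ lies on a smooth double cover. Reducing \eqref{eq:norm} modulo $g$ shows that $W^\flat$ cuts on $B$ twice the divisor $(a=0)$, so $B$ is everywhere tangent to $W^\flat$.
\end{para}

\begin{para}[The projective line]
The assumption $n\geq2$ is implicit in \cite{cd}, where $Z$ has codimension $2$, and it is necessary when $k>d$. For $n=1$ the pairs depend on $2k+d+1$ parameters and their images on at most $2k$, so the generic fibre has dimension at least $d+1>h(2d-k)$. When $k=d$, the proof above applies to $n=1$ as well.
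\end{para}

\end{document}
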